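\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={135mm,216mm},centering]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\cT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\scT{\mathscr{T}}
\def\fs{\mathfrak{s}}
\DeclareMathOperator\sign{sign}
\DeclareMathOperator\lk{lk}

\begin{document}

\title[Primary decomposition of one-bipolar knots]
{A short proof of the primary decomposition theorem for one-bipolar knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\cT_n\}$ denote the bipolar filtration of topologically slice knots.
M.~H.~Kim, S.-G.~Kim, and T.~Kim proved that $\cT_1/\cT_2$ has infinite rank,
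even modulo the knots whose Alexander polynomial is coprime to
$(mt-(m+1))((m+1)t-m)$, for each odd $m\ge1$. We give a short proof of this
theorem, using the same knots and allowing every $m\ge 1$.

The main point is an estimate for a $d$-invariant of the cyclic branched covers,
which we read off from one surgery diagram after $m$ blow-ups and one handle
slide. It replaces both the satellite theorem for $\nu^+$-equivalent knots and
the computations for Seifert manifolds on which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}

The smooth concordance group $\cT$ of topologically slice knots records a
difference between the smooth and topological categories in dimension four. By
Freedman's theorem \cite{FQ}, it contains the subgroup $\Delta$ of classes of
knots with Alexander polynomial one. To organize $\cT$, Cochran, Harvey, and Horn
\cite{CHH} introduced the \emph{bipolar filtration}
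\[
\cdots\subset\cT_2\subset\cT_1\subset\cT_0\subset\cT ,
\]
whose image in $\cT/\Delta$ is denoted by $\{\scT_n\}$. They showed that
$\cT_1/\cT_2$ has positive rank. The rank of $\cT_n/\cT_{n+1}$ was shown to be
infinite by Cochran and Horn \cite{CH} when $n=0$, and by Cha and M.~H.~Kim
\cite{CK} when $n\ge2$. The last case was settled by M.~H.~Kim, S.-G.~Kim, and
T.~Kim.

\begin{theorem}[{\cite[Theorem~1.1]{KKK}}]\label{thm:rank}
Both $\cT_1/\cT_2$ and $\scT_1/\scT_2$ are of infinite rank.
\end{theorem}

They deduced this from a theorem on primary decomposition, whose analogue for
$n\ge2$ is due to Cha \cite{Cha}. Its statement needs some notation.

Fix $m\ge1$ and put $q=2m+1$. Join two disks by three vertical bands, giving the
first and third bands $q$ left-handed half twists each, and the second $q$
right-handed half twists. This genus one surface is bounded by a pretzel knot
$R_m$ with Alexander polynomial
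\[
\lambda_m=(mt-(m+1))((m+1)t-m).
\]
Let $\alpha_J$ and $\alpha_D$ be circles around the first and third bands, and
let $R_m(J,D)$ be the result of tying knots $J$ and $D$, respectively, into these
bands with zero framing. (In Subsection~\ref{sub:diagram} we compare this with
the two-band picture used in \cite{Cha,KKK}.) Write $D_\pm(K,n)$ for the
$n$-twisted Whitehead double of $K$ with positive or negative clasp, and $U$ for
the unknot. From now on $D=D_+(T_{2,3},0)$, where $T_{2,3}$ is the right-handed
trefoil. Choose primes $5=p_1<p_2<\cdots$ congruent to $1$ modulo $4$, and set
\[
k_i=\tfrac18(p_i-1)^2,\qquad J_i=D_-(k_iT_{2,3},2k_i),\qquad K_i=R_m(J_i,D).
\]
Let $\cT_1^{\lambda_m}$ consist of the classes in $\cT_1$ represented by a knot
whose Alexander polynomial is coprime to $\lambda_m$, and let
$\scT_1^{\lambda_m}$ be its image in $\scT_1$.

\begin{theorem}[{\cite[Theorem~1.2]{KKK} for odd $m$}]\label{thm:main}
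Let $m\ge1$. Each $K_i$ has Alexander polynomial $\lambda_m$ and lies in $\cT_1$.
No nontrivial linear combination of the $K_i$ is concordant, modulo $\cT_2$, to a
knot whose Alexander polynomial is coprime to $\lambda_m$. Consequently
$\cT_1/(\cT_1^{\lambda_m}+\cT_2)$ and $\scT_1/(\scT_1^{\lambda_m}+\scT_2)$ are of
infinite rank.
\end{theorem}

The last two groups are isomorphic, because
$\cT_1\cap\Delta\subset\cT_1^{\lambda_m}$. They are quotients of the groups in
Theorem~\ref{thm:rank}, which therefore follows.

The hard part of Theorem~\ref{thm:main} is to find a negative $d$-invariant of the
$r$-fold cyclic branched cover $\Sigma_r(K_i)$, in a prescribed set of Spin$^c$
structures, for infinitely many $r$. In \cite{KKK}, a theorem on surgeries along
satellite links is proved in order to replace $J_i$ by the unknot. The argument
then appeals to \cite[Section~4]{Cha}, which extends computations of \cite{CHH,CK}
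by means of N\'emethi's formula \cite{Nem} for Seifert manifolds. We replace all
of this by a direct proof of the following estimate. Here $\fs_0$ is the spin
structure of a $\Z_2$-homology sphere, $\hat x$ is the Poincar\'e dual of $x$, and
$\nu^+$ is the invariant of Hom and Wu \cite{HW}.

\begin{theorem}\label{thm:d}
Let $m\ge1$, let $r$ be an odd prime, and let $J$ be a knot with $\nu^+(-J)=0$. If
$x\in H_1(\Sigma_r(R_m(J,D)))$ is the class of a lift of $\alpha_J$, then
\[
d\bigl(\Sigma_r(R_m(J,D)),\,\fs_0+m\hat x\bigr)\le-2 .
\]
\end{theorem}

The idea is to find a surgery diagram of the cover with a split sublink that
accounts for all negative eigenvalues of the linking matrix. One component of the
sublink is $T_{2,-q}\#D$. As far as $\nu^+$ is concerned, $D$ cancels one unit of
the genus of $T_{2,-q}$, and this produces the bound $-2$.

The signature argument also becomes shorter. We apply the satellite formula for
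the von Neumann $\rho$-invariant once, to the whole linear combination. Thus we do
not assemble auxiliary 4-manifolds bounded by a single summand, and we need
neither the Blanchfield form nor a division into cases.

Several ideas are taken from earlier work. Signatures and $d$-invariants were
first combined in this way in \cite{CHH}, and covers of large prime degree were
brought in by \cite{CK}. Those papers and \cite{Cha} also estimate $d$-invariants
through definite cobordisms to simpler manifolds. Localization of the Alexander
module comes from \cite{CHL2,Cha}, and T.~Kim and Livingston \cite{KL} use
Casson--Gordon signatures to determine the metabolizer of a whole linear
combination. Our Lemma~\ref{lem:sublink} is a Heegaard Floer counterpart of
Strle's bound for disjoint surfaces \cite{Strle}. Its zero-framed case is the
device of \cite{KKK} for removing $J$.

Section~\ref{sec:covers} contains the background and the proof of
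Theorem~\ref{thm:d}, and Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:main}. Manifolds are smooth, compact, and oriented. We write $-K$
for the reversed mirror image of $K$, and $M(K)$ for the zero surgery on $K$.

\section{The bipolar filtration, split sublinks and branched covers}
\label{sec:covers}

\subsection{The bipolar filtration}

\begin{definition}[{\cite[Definition~5.1]{CHH}}]
An \emph{$n$-negaton} for a knot $K$ is a connected 4-manifold $V$ with
$\partial V=M(K)$ and the following properties.
\begin{enumerate}
\item The map $H_1(M(K))\to H_1(V)$ is an isomorphism, and a meridian of $K$
normally generates $\pi_1(V)$.
\item Some basis of $H_2(V)$ is represented by disjoint closed connected surfaces
of self-intersection $-1$, whose fundamental groups map into the $n$th derived
subgroup of $\pi_1(V)$.
\end{enumerate}
A knot $K$ is \emph{$n$-negative} if it has an $n$-negaton, \emph{$n$-positive} if
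$-K$ has one, and \emph{$n$-bipolar} if both hold. The classes of $n$-bipolar
knots form a group, and $\cT_n$ is its intersection with $\cT$.
\end{definition}

We use three general facts. In the first two, $\Gamma=\cA\rtimes\Z$ for a finitely
generated $\Q[t^{\pm1}]$-module $\cA$, so that $\Gamma$ is metabelian and
poly-(torsion-free abelian). Also, $\phi\colon\pi_1(M(K))\to\Gamma$ is a lift of
the abelianization, and $\rho(M(K),\phi)$ is the associated von Neumann
$\rho$-invariant. For $\cA=0$ this invariant is the average $\rho_0(K)$ of the
Levine--Tristram signature of $K$ over the circle \cite{COT}.

\begin{enumerate}
\item[(F1)] \cite[Theorem~5.8]{CHH} If $\phi$ extends over a 2-negaton for $K$,
for instance over a slice disk exterior, then $\rho(M(K),\phi)=0$.

\item[(F2)] \cite[Proposition~3.2]{COT}, \cite[Lemma~2.3]{CHL1} Let $K$ be obtained
from $K_0$ by satellite constructions along the components $\eta_j$ of a trivial
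link, with companions $N_j$. Suppose that $\phi$ has abelian image on the exterior
of each $N_j$. Then $\phi$ induces $\phi_0\colon\pi_1(M(K_0))\to\Gamma$, agreeing
with $\phi$ away from the $\eta_j$, and
\[
\rho(M(K),\phi)=\rho(M(K_0),\phi_0)+\sum_{\phi_0(\eta_j)\ne1}\rho_0(N_j).
\]

\item[(F3)] \cite[Theorem~6.5]{CHH} Let $V$ be a 1-negaton for $K$, and let $r$ be
a prime with $|H_1(\Sigma_r(K))|$ odd. Let $V_r$ be the $r$-fold cyclic cover of
$V$, with a 2-handle attached along the preimage of a meridian so that
$\partial V_r=\Sigma_r(K)$. Then $d(\Sigma_r(K),\fs_0+\hat z)\ge0$ for every $z$ in
the kernel of $H_1(\Sigma_r(K))\to H_1(V_r)$.
\end{enumerate}

\subsection{Split sublinks and the $\nu^+$-invariant}

Knot Floer homology assigns to a knot $N$ integers $V_k(N)\ge0$, $k\ge 0$, which
vanish exactly when $k\ge\nu^+(N)$. The invariant $\nu^+$ is at most the 4-genus
\cite{HW} and is subadditive under connected sum \cite{BCG}. Knots $N$ and $N'$
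are \emph{$\nu^+$-equivalent} if $\nu^+(N\#-N')=\nu^+(N'\#-N)=0$. By work of
Hedden \cite{Hed} and Sato \cite[Corollary~1.3]{Sato}, the double $D_+(N,n)$ is
$\nu^+$-equivalent to $U$ if $n\ge2\tau(N)$, and to $T_{2,3}$ otherwise. Thus $D$
is $\nu^+$-equivalent to $T_{2,3}$, and $-J_i=D_+(k_iT_{2,-3},-2k_i)$ is
$\nu^+$-equivalent to $U$. Since $\nu^+(T_{2,-3})=0$, and since $m-1$ crossing
changes turn $T_{2,q}$ into $T_{2,3}$, subadditivity gives
\begin{equation}\label{eq:nu}
\nu^+(-J_i)=0,\qquad \nu^+(-D)=0,\qquad \nu^+(T_{2,q}\#-D)\le m-1 .
\end{equation}

The \emph{trace} of a framed link is the result of attaching 2-handles to $B^4$
along it. The oriented components of the link give a basis of its second homology.

\begin{lemma}\label{lem:sublink}
Let $X$ be the trace of a framed link such that $Y=\partial X$ is a rational
homology sphere, and let $k=b_2^-(X)$. Suppose that some sublink is a split union
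of knots $N_1,\dots,N_k$, with framings $-n_1,\dots,-n_k\le0$. If a
\textup{Spin}$^c$ structure $\fs$ on $X$ satisfies
\[
|\langle c_1(\fs),[N_j]\rangle|+2\nu^+(-N_j)\le n_j\qquad(1\le j\le k),
\]
then $4d(Y,\fs)\le c_1(\fs)^2-\sign X$.
\end{lemma}

\begin{proof}
Let $X_j$ be the trace of $N_j$, let $Y_j=\partial X_j$, and let
$c_j=\langle c_1(\fs),[N_j]\rangle$. Write $d_b$ for the bottom correction term,
which equals $d$ for a rational homology sphere. We claim that
\begin{equation}\label{eq:sharp}
4d_b(Y_j,\fs)+2b_1(Y_j)=c_1(\fs|_{X_j})^2-\sign X_j .
\end{equation}
If $n_j>0$, the surgery formula \cite[Proposition~1.6]{NW}, applied to
$-Y_j=S^3_{n_j}(-N_j)$, reads
\[
4d(Y_j,\fs)=1-c_j^2/n_j+8V_{(n_j-|c_j|)/2}(-N_j),
\]
and the last term is zero by hypothesis. If $n_j=0$, then $c_j=0$ and
$V_0(-N_j)=0$. By \cite[Proposition~4.12]{OS},
\[
d_b(Y_j,\fs)=d(S^3_{-1}(N_j))-\tfrac12=2V_0(-N_j)-\tfrac12=-\tfrac12,
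\]
so both sides of \eqref{eq:sharp} vanish. This proves the claim.

Let $X_0\subset X$ be the trace of the sublink. Its complement $W$ is a cobordism
from $\#_jY_j$ to $Y$. We have $b_1(W)=0$, because $W$ is built from $Y$ by adding
2-handles. Moreover $W$ is positive semidefinite. Otherwise a class of negative
square in $W$, together with $H_2(X_0;\Q)$, would span a negative semidefinite
subspace of dimension $k+1$ in the nondegenerate form on $H_2(X;\Q)$.

Drill out an arc from $-W$ to make its boundary the connected sum
$(\#_jY_j)\#-Y$. This 3-manifold has standard $HF^\infty$, and $\fs$ is torsion on
it. For a negative semidefinite 4-manifold $Z$ with such a boundary and with
$b_1(Z)=0$, we have $c_1^2+b_2^-(Z)\le4d_b(\partial Z)+2b_1(\partial Z)$ by
\cite[Theorem~9.15]{OS}. As $d_b$ is additive \cite[Proposition~4.3]{LR}, we obtain
\[
-c_1(\fs|_W)^2+\sign W\le\sum_j\bigl(4d_b(Y_j,\fs)+2b_1(Y_j)\bigr)-4d(Y,\fs).
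\]
The lemma follows from \eqref{eq:sharp} and the additivity of $c_1^2$ and of the
signature.
\end{proof}

\subsection{A surgery diagram of the branched cover}\label{sub:diagram}

Let $F$ be the three-band Seifert surface of $R_m(U,D)$. Let $a$, $a'$, and $b$ be
the simple closed curves on $F$ that run over bands 1 and 2, bands 2 and 3, and
bands 1 and 3, respectively. Their surface framings are $0$, $0$, and $-q$. Any
two of them meet once, and $F$ is a regular neighborhood of their union.

Viewed as a neighborhood of $a\cup a'$, the surface is a disk with two untwisted
bands that cross each other $q$ times. Its Seifert matrix is
$\left[\begin{smallmatrix}0&m+1\\m&0\end{smallmatrix}\right]$, and $\alpha_J$,
$\alpha_D$ are dual to the two bands. This is the description in \cite{Cha,KKK}.
The Seifert matrix is the same for every $R_m(J,D)$. It shows that the Alexander
polynomial is $\lambda_m$, that one linear factor of $\lambda_m$ annihilates
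$\alpha_J$ in the Alexander module, and that the other annihilates $\alpha_D$. It
also shows that $H_1(\Sigma_r(R_m(J,D)))$ has the odd order $((m+1)^r-m^r)^2$.

We work with $a\cup b$ instead. Orient $a$ and $b$ in the same direction along the
first band. Take a thin product neighborhood $F\times[-1,1]$, with $F=F\times0$,
and put $a^\pm=a\times\{\pm1\}$. Apart from the local knot $D$ in $b$, each link
$a^\pm\cup b$ is a closed 2-braid. It has $q$ negative crossings from the first
band and one more crossing at $a\cap b$, whose sign depends on the side. Thus, for
the appropriate choice of the positive side,
\begin{equation}\label{eq:links}
a^+\cup b=T_{2,-2m-2},\qquad a^-\cup b=T_{2,-2m},\qquad
\text{with $D$ tied into $b$.}
\end{equation}

The following is a variant of the construction of Akbulut and Kirby \cite{AK}.
Choose a short open arc $I\subset a$ in the second band, and a small disk
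$E\subset F\smallsetminus b$ containing $\bar I$ in its interior. Define four
framed circles in the complement of the unknot $O=\partial E$:
\begin{itemize}
\item $B$ is $b$, with its surface framing $-q$;
\item $C$ is the boundary of the disk $\delta=(a\smallsetminus I)\times[-1,1]$,
with framing $0$;
\item $A$ is a parallel copy of $\alpha_J$, with framing $0$;
\item $G$ is a small meridian of $A$ with $J$ tied into it, with framing $0$.
\end{itemize}

\begin{lemma}\label{lem:surgery}
Surgery on $A\cup B\cup C\cup G$ turns $(S^3,O)$ into $(S^3,R_m(J,D))$, and carries
$\alpha_J$ to $\alpha_J$.
\end{lemma}

\begin{proof}
Slide $O$ twice over $B$, using strips in $F$ along the two arcs of $a$ that lead
from $E$ to $b$. The result bounds a regular neighborhood of $E\cup a\cup b$ in
$F$. So it is $R_m(U,D)$, and it misses $\delta$. Now $\delta$ meets $B$ once and
meets none of the other curves. Hence $C$ is a 0-framed meridian of $B$, and the
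pair can be erased. Next slide the two strands that pass through $A$ over $G$.
This ties $J$ into the first band and leaves $A$ as a 0-framed meridian of $G$.
Erase this pair as well.
\end{proof}

Let $r\ge3$. The $r$-fold cover of $S^3$ branched along $O$ is $S^3$. It is the
union of copies $P_j$, $j\in\Z_r$, of the ball obtained by cutting $S^3$ along
$E$. By Lemma~\ref{lem:surgery}, $\Sigma_r(R_m(J,D))$ is surgery on the lifted
framed link, which we call $\mathcal L$. The circles $A$, $B$, $G$ miss $E$, so they
lift to copies $A_j$, $B_j$, $G_j$ in $P_j$. The disk $E$ cuts $C$ into two arcs,
which close up along $I$ to give $a^+$ and the reverse of $a^-$. We number the
balls so that the lift $C_j$ is the connected sum of the copy of $a^+$ in $P_j$
with the reversed copy of $a^-$ in $P_{j+1}$.

Linking numbers in $\mathcal L$ can now be computed one ball at a time. Orient
$\alpha_J$ and $A$ so that they link each of $a^\pm$ and $b$ once positively. By
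\eqref{eq:links} and $\lk(a^+,a^-)=0$, the nonzero entries of the linking matrix
are
\begin{equation}\label{eq:matrix}
\begin{gathered}
B_j\cdot B_j=-q,\qquad B_j\cdot C_j=-(m+1),\qquad B_{j+1}\cdot C_j=m,\\
A_j\cdot B_j=A_j\cdot C_j=A_j\cdot G_j=1,\qquad A_{j+1}\cdot C_j=-1 .
\end{gathered}
\end{equation}
(The framing of $C_j$ is zero because $\sum_l C_j\cdot C_l$ is the framing of $C$.)
The lift of $\alpha_J$ in $P_j$ has the same linking numbers with the components
of $\mathcal L$ as a 0-framed push-off of $A_j$, except that it does not link
$G_j$.

\subsection{Proof of Theorem~\ref{thm:d}}

We first produce a split sublink. Consider the components $C_0$, $B_j$, and $G_j$
($j\in\Z_r$) of $\mathcal L$. The link $B_0\cup C_0\cup B_1$ is the connected sum
of the two links in \eqref{eq:links} along $a^+$ and the reverse of $a^-$. Each of
the other $B_j$, and each $G_j$, is split from the rest of this sublink. We make
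two changes to $\mathcal L$.
\begin{enumerate}
\item Blow up $m$ times, with $(+1)$-framed unknots around the two strands of the
twist region of $C_0\cup B_1$. Each blow-up adds a right-handed full twist, so
$B_1$ becomes split from $B_0\cup C_0$. Let $f_1,\dots,f_m$ be the new homology
classes and put $f=f_1+\dots+f_m$. The two strands are oppositely oriented, so the
two modified components represent $C_0+f$ and $B_1-f$.
\item Slide $C_0$ over $B_0$, along a band that removes one crossing of
$T_{2,-2m-2}$. The new component has knot type $T_{2,-q}\#D$ and represents
$B_0+C_0+f$.
\end{enumerate}
The new component, the modified $B_1$, the $B_j$ with $j\ne0,1$, and all the $G_j$
form a split union of $2r$ knots. Let $X$ be the trace of the whole modified link.
Its boundary is still $Y=\Sigma_r(R_m(J,D))$.

Next we describe the intersection form. Let $\Lambda$ be the orthogonal sum of
lattices of rank one generated by $h_j$, $e_j$ ($j\in\Z_r$) and $f_1,\dots,f_m$,
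where
\[
h_j^2=-1,\qquad e_j^2=f_l^2=1,
\]
and of $r$ hyperbolic planes with standard bases $u_j,v_j$. Put $x_j=-h_j-e_j$.
Comparison with \eqref{eq:matrix} shows that
\[
B_j=(m+1)h_j+me_j,\qquad C_j=h_j+e_{j+1},\qquad A_j=u_j+x_j,\qquad G_j=v_j ,
\]
together with the $f_l$, define a map $H_2(X)\to\Lambda$ that preserves the forms.
Both forms are nondegenerate of rank $4r+m$, so the map is an isometry over $\Q$.
In particular $b_2^-(X)=2r$ and $\sign X=m$. Pairing with $x_0$ gives the linking
numbers with the lift of $\alpha_J$ in $P_0$, which by symmetry we may take to be
the given lift. So $x_0$, regarded as an element of $H^2(X)$, restricts to
$\pm\hat x$ on $Y$.

The vector
\begin{equation}\label{eq:kappa}
\kappa=2h_0+\sum_j(h_j+e_j)+f=2mx_0+\Bigl(2B_0+\sum_jC_j+f\Bigr)
\end{equation}
is characteristic in $\Lambda$, and $\kappa^2=m-8$. Let $\fs$ be the Spin$^c$
structure on $X$ for which $c_1(\fs)$ is pairing with $\kappa$. The term in
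parentheses on the right of \eqref{eq:kappa} lies in $H_2(X)$, so
$c_1(\fs|_Y)=\pm2m\hat x$. Since $|H_1(Y)|$ is odd, $\fs|_Y=\fs_0\pm m\hat x$. These
two structures are conjugate and have the same $d$-invariant.

The components $N$ of the split sublink, with framings $-n$, are listed below. The
bounds on $\nu^+$ come from \eqref{eq:nu} and the hypothesis on $J$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
N & [N] & |\kappa\cdot[N]| & \nu^+(-N) & n\\ \hline
T_{2,-q}\#D & (m+2)h_0+me_0+e_1+f & m+5 & \le m-1 & 3m+3\\
D & (m+1)h_1+me_1-f & m+1 & 0 & m+1\\
D & (m+1)h_j+me_j\ \ (j\ne0,1) & 1 & 0 & 2m+1\\
J & v_j & 0 & 0 & 0
\end{array}
\]
Every row satisfies the hypothesis of Lemma~\ref{lem:sublink}. Therefore
$4d(Y,\fs)\le(m-8)-m=-8$. \qed

\begin{remark}
The handedness in our definition of $R_m$ is the one for which the estimates of
\cite{CHH,CK} hold, as the following check shows. Replace $(J,D)$ by $(U,-D)$, and
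apply Lemma~\ref{lem:sublink} to the sublink $\bigcup_j(B_j\cup G_j)$ of
$\mathcal L$, with $c_1=\sum_j\pm x_j$. This gives $d\le0$. For $m=1$ we have
$x_j\equiv2x_{j+1}$ in $H^2$ of the cover, so these classes exhaust the subgroup
generated by $\hat x$. Taking mirror images, we see that the opposite handedness
would give no negative $d$-invariant on that subgroup for $R_1(U,D)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with two known lemmas, and include their short proofs. For the first,
compare \cite[Lemma~2.3]{CK} and \cite[Proposition~2.6]{COT}.

\begin{lemma}\label{lem:knots}
Each $K_i$ lies in $\cT_1$, and the numbers $\rho_0(J_i)$ are linearly independent
over $\Z$.
\end{lemma}

\begin{proof}
Cutting the first band of $R_m(J_i,U)$, or the third band of $R_m(U,D)$, leaves an
unknotted and untwisted annulus. So both knots are slice. The knot $K_i$ is a
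winding number zero satellite of $D$ with the first of them as pattern, and of
$J_i$ with the second as pattern. Since $\Delta_D=1$, the knot $D$ is topologically
slice, and hence so is $K_i$. Changing a clasp crossing shows that $D$ is
0-positive and $J_i$ is 0-negative \cite[Proposition~3.1]{CHH}. A winding number
zero satellite operation with slice pattern takes 0-positive knots to 1-positive
knots, and 0-negative knots to 1-negative knots \cite[Proposition~3.3]{CHH}. Thus
$K_i\in\cT_1$.

The knot $J_i$ has Seifert matrix
$\left[\begin{smallmatrix}1&1\\0&2k_i\end{smallmatrix}\right]$. Hence
$\rho_0(J_i)=2(1-\theta_i/\pi)$, where $0<\theta_i<\pi$ and
$\omega_i=e^{\sqrt{-1}\,\theta_i}$ satisfies $\omega_i+\omega_i^{-1}=2-1/(2k_i)$.
This rational number is not an integer, so $\omega_i$ is not a root of unity. As
$8k_i-1=p_i(p_i-2)$, we have $\Q(\omega_i)=\Q(\sqrt{-p_i(p_i-2)})$. Suppose that
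$\sum_{i\le s}n_i\rho_0(J_i)=0$ with $n_s\ne0$. Then
$\prod_{i\le s}\omega_i^{2n_i}=1$. The prime $p_s$ ramifies in the quadratic field
$\Q(\omega_s)$ but not in $\Q(\omega_1,\dots,\omega_{s-1})$, so these two fields
meet in $\Q$. Thus $\omega_s^{2n_s}$ is rational and equals $\pm1$, which is
impossible.
\end{proof}

\begin{lemma}\label{lem:primes}
Let $K$ be a knot and $n\ge1$. For all but finitely many primes $r$, the order of
$H_1(\Sigma_r(K))$ is coprime to $n$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime factor of $n$, and let $H=H_1(M(K);\Z[t^{\pm1}])\otimes\Z_\ell$.
Since $\Delta_K$ annihilates $H$ and $\Delta_K(1)=\pm1$, the module $H$ is finite and
$(t-1)H=H$. If $r$ does not divide the order of the automorphism $t$ of $H$, then
$t$ acts as a power of $t^r$. Hence $t=1$ on
$H/(t^r-1)H=H_1(\Sigma_r(K))\otimes\Z_\ell$, and this group is zero.
\end{proof}

For the rest of the section, let
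\[
K=\Bigl(\mathop{\#}_i a_iK_i\Bigr)\# L ,
\]
where the sum is finite, some $a_i$ is nonzero, and $\Delta_L$ is coprime to
$\lambda_m$. What remains to be shown is that $K$ is not 2-bipolar. Each of the
$\sum_i|a_i|$ summands $\pm K_i$ carries its own curves $\alpha_J$ and $\alpha_D$.

\begin{proposition}\label{prop:dies}
If $V$ is a 2-negaton for $K$, then the curve $\alpha_J$ of every summand vanishes
in $H_1(V;\Q[t^{\pm1}])$.
\end{proposition}

\begin{proof}
Let $g(t)$ be the linear factor of $\lambda_m$ that annihilates $\alpha_J$. It is
the same for $K_i$ and $-K_i$, since reversing the orientations of both $S^3$ and
the knot preserves the oriented meridian. The module $H_1(V;\Q[t^{\pm1}])$ is
finitely generated, and it is torsion because $H_1(V)=\Z$. Let $\cA$ be its
$g$-primary summand. Projection to $\cA$ gives
\[
\phi\colon\pi_1(M(K))\to\pi_1(V)\to H_1(V;\Q[t^{\pm1}])\rtimes\Z\to\cA\rtimes\Z .
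\]
A curve $\alpha_J$ already lies in $\cA$, so it vanishes in $H_1(V;\Q[t^{\pm1}])$
exactly when $\phi(\alpha_J)=1$. The other factor of $\lambda_m$ and the polynomial
$\Delta_L$ are coprime to $g$. Hence $\phi$ kills every $\alpha_D$, and it kills
the commutator subgroup of the group of $L$.

The knot $K$ is obtained from $K_0=\#_i\,a_iR_m(U,D)$ by satellite constructions
along the curves $\alpha_J$, with companions $\pm J_i$, and along a meridian, with
companion $L$. The group of each companion $\pm J_i$ is normally generated by a
copy of $\alpha_J$, so $\phi$ maps it into the abelian group $\cA$. Thus (F2)
applies. Let $c_i$ be the number of summands $\pm K_i$ for which
$\phi(\alpha_J)\ne1$. For a fixed $i$ these summands all have the same sign, so
\[
\rho(M(K),\phi)=\rho(M(K_0),\phi_0)+\rho_0(L)
+\sum_i\operatorname{sgn}(a_i)\,c_i\,\rho_0(J_i).
\]

The left side is zero by (F1). Cutting the third band of every summand gives a
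ribbon disk for $K_0$. Its exterior is built from $M(K_0)$ by attaching 2-handles
along the curves $\alpha_D$, followed by handles of higher index. So $\phi_0$
extends over it, and $\rho(M(K_0),\phi_0)=0$ by (F1). Finally, the $K_i$ are
algebraically slice, so $\rho_0(L)=\rho_0(K)$, which is zero by (F1) applied to the
abelianization. Lemma~\ref{lem:knots} now shows that every $c_i$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K$ is 2-bipolar. After replacing $K$ by $-K$ if necessary, some $a_i$
is positive, and we can write $K=K_i\#K'$. The knot $K'$ is concordant to
$K\#-K_i$, so it is 1-bipolar.

Let $V$ be a 2-negaton for $K$. By Proposition~\ref{prop:dies}, the curve
$\alpha_J$ of the chosen summand $K_i$ satisfies $n\alpha_J=0$ in
$H_1(V;\Z[t^{\pm1}])$ for some $n\ge1$. By Lemma~\ref{lem:primes}, there is an odd
prime $r$ for which $|H_1(\Sigma_r(K))|$ is coprime to $2n$. Let $x$ be the class
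of a lift of $\alpha_J$ to $\Sigma_r(K)=\Sigma_r(K_i)\#\Sigma_r(K')$. Since the
infinite cyclic cover of $V$ maps to $V_r$, the image of $x$ in $H_1(V_r)$ is
annihilated by $n$. Its order is also coprime to $n$, so it is zero.

Apply (F3) to $-K'$ with $z=0$. This gives $d(\Sigma_r(K'),\fs_0)\le0$. Now apply
(F3) to $K$ with $z=mx$. By \eqref{eq:nu}, Theorem~\ref{thm:d} holds for $K_i$, and
we obtain
\[
0\le d(\Sigma_r(K),\fs_0+m\hat x)
=d(\Sigma_r(K_i),\fs_0+m\hat x)+d(\Sigma_r(K'),\fs_0)\le-2 .
\]
This contradiction shows that $K$ is not 2-bipolar. Together with
Lemma~\ref{lem:knots}, it proves the theorem.
\end{proof}

\end{document}
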